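\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bS}{\mathbb S}
\newcommand{\bV}{\mathbb V}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
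\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[2--nondegenerate CR geometries via Kostant's theorem]{Invariants of 2--nondegenerate CR geometries with simple models via Kostant's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32V05, 32V40, 53A55, 53C10, 17B56}

\begin{abstract}
Gregorovi\v c showed that the fundamental invariants of a 2--nondegenerate CR geometry with a simple model come from the harmonic curvature of a parabolic geometry on the leaf space of the Levi kernel and, for two families of models, from a tensor comparing two complex structures. We give a short proof of this result. It rests on one lemma, obtained from Kostant's theorem, and needs no absolute parallelism constructed beforehand, no splitting operators and no computer algebra. We also correct the accompanying statement on genericity, which fails for two models of dimension nine.
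\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To decide whether two real submanifolds of a complex space are biholomorphically equivalent, one measures how far their CR geometries are from a homogeneous model. For Levi--nondegenerate hypersurfaces this goes back to Cartan \cite{Car}, Tanaka \cite{Ta62} and Chern and Moser \cite{CM}. There the model is a quadric, there is a canonical Cartan connection, and every invariant arises by differentiation from the harmonic curvature. Invariants which generate all others in this way are called \emph{fundamental}.

For 2--nondegenerate hypersurfaces, absolute parallelisms were found in dimension five in \cite{IZ,MS,MP} and in higher dimensions in \cite{Por,PZ,SZ}. Gregorovi\v c \cite{Gr19} treated all 2--nondegenerate CR geometries $(M,\cD,\cI)$, of any codimension, whose model $G/H$ has a simple automorphism group. In \cite{Gr20} he determined their fundamental invariants. His idea is that the leaf space of the Levi kernel carries a parabolic geometry, which induces a second complex structure $\tilde\cI$ on $\cD$. The outcome is as follows.
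\begin{enumerate}
\item For all models except those in (2) and (3), $\cI=\tilde\cI$, and the parabolic Cartan connection solves the equivalence problem. It is flat unless the model is in Table \ref{tab}, which lists the fundamental invariants.
\item For the model with group $G_{2(2)}$, the fundamental invariants are $\cI-\tilde\cI$ and the harmonic curvature of a $(2,3,5)$ distribution.
\item For the hypersurface models with group $Sp(2n,\R)$, $n>2$, two tensors built from derivatives of $\cI-\tilde\cI$ are the only obstructions to flatness. The case $n=2$ is that of hypersurfaces in $\C^3$.
\end{enumerate}

Claims (1) and (2) form the main theorem, \cite[Theorem 6.1]{Gr20}, which we prove as Theorem \ref{main}. We also prove the results on which it relies, and claim (3), which is \cite[Theorem 7.1]{Gr20}. The only earlier proof known to us is the original one. It uses the parallelism and the infinitesimal $\fg_0$--action constructed in \cite{Gr19}, Weyl structures, an inspection of the tables of models against the list of all harmonic curvatures, and relative BGG splitting operators. For (3) it uses a normalization in four homogeneities, checked in Maple.

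We take only definitions from \cite{Gr19,Gr20}. A model has a second grading, given by a single simple root $\beta$, and \emph{reflections in the other simple roots do not change this grading}. Hence the second degree of Kostant's lowest weight vectors can be read off for all models at once. This is done in Lemma \ref{key}. Its three parts give, in turn, the parabolic geometry on the leaf space, the equality $\cI=\tilde\cI$, and the admissible curvatures. Dynkin diagrams are needed only to name the cases that survive. For (3), a single commutator replaces the computer calculation.

One clause of \cite[Theorem 6.1]{Gr20} is false as stated. It says that no model in (1) is generic, but the two nine--dimensional models lying over $(4,7)$ distributions are generic. We prove the clause with exactly these exceptions, for the notion of genericity tested in the original proof. We also construct nonflat examples for the models in (1) that appear in Table \ref{tab}.

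Several ideas below are due to others. The comparison of $\cI$ with $\tilde\cI$, and the two equations satisfied by their difference, come from \cite{Gr20}. For hypersurfaces, Sykes and Zelenko \cite[Proposition 2.6]{SZ} identified a first prolongation as the obstruction to recovering the CR structure from the leaf space. It is the space $\ker\delta$ of Lemma \ref{key}. Computing derivations of $\fg_-$ by Kostant's theorem follows Yamaguchi \cite{Ya}. The use of the Bianchi identity in lowest homogeneity is standard, see \cite{Cap,CS}. Proposition \ref{under} is close in spirit to Mok's characterization of geodesic submanifolds by their tangent spaces \cite{Mok}.

\section{Gradings, cohomology and parabolic geometries}

This section collects the two published theorems that we use.

Let $\fs$ be a complex reductive Lie algebra, graded by a set $\Sigma$ of simple roots, and let $\bV$ be a finite--dimensional irreducible module with lowest weight $-\mu$. On the cochains $\wedge^j\fs_-^*\otimes\bV$ we have the differential $\partial$ and Kostant's codifferential $\partial^*$, both $\fs_0$--equivariant. Put $\cH^j=\ker\partial\cap\ker\partial^*$. The degree of a cochain is called its \emph{homogeneity}. We identify $\fs_-^*$ with $\fs_+$, and write $Z_\nu$ for root vectors, $v_\nu$ for weight vectors and $s_\al$ for reflections.

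\begin{thm}[Kostant \cite{Ko}, see {\cite[Section 3.3]{CS}}]\label{kostant}
The space of $j$--cochains is $\im\partial\oplus\cH^j\oplus\im\partial^*$. This sum is orthogonal for an inner product induced by inner products on $\fs_-$ and $\bV$ in which distinct weight spaces are orthogonal. The irreducible $\fs_0$--components of $\cH^1$ and $\cH^2$ have lowest weight vectors
$$Z_\al\otimes v_{-s_\al\mu}\qquad\text{and}\qquad Z_\al\wedge Z_{s_\al\gamma}\otimes v_{-s_\al s_\gamma\mu},$$
respectively. Here $\al\in\Sigma$, and $\gamma\ne\al$ is a simple root which lies in $\Sigma$ or is adjacent to $\al$.
\end{thm}

From now on, $\fg=\fg_{-k}\oplus\dots\oplus\fg_k=\fg_-\oplus\fg_0\oplus\fp_+$ is a real Lie algebra with simple complexification, graded by a set $\Sigma_1$ of simple roots (in Bourbaki's numbering). Let $|\nu|_1$ be the degree of a root $\nu$. Let $\la$ be the highest root, so that $k=|\la|_1$, and put $\la_\gamma=\langle\la,\gamma^\vee\rangle$. Unless stated otherwise, $\cH^j$ refers to $\fs=\bV=\fg\otimes\C$, and we label its components by $(\al)$ and $(\al,\gamma)$. Their homogeneities are
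\begin{equation}\label{hom}
h(\al)=1+\la_\al-k,\qquad h(\al,\gamma)=1+\la_\al+m(1+\la_\gamma)-k,
\end{equation}
where in the second formula $\gamma\notin\Sigma_1$ and $m=-\langle\gamma,\al^\vee\rangle$.

Let $G=\Aut(\fg)$, let $G_0$ be the subgroup preserving the grading, and let $P=G_0\ltimes\exp\fp_+$, with Lie algebra $\fp$. Consider a Cartan geometry $(\cG\to N,\om)$ of type $(G,P)$ with curvature function $\ka:\cG\to\wedge^2\fg_-^*\otimes\fg$, extended by zero on $\fp$. For a function $f:\cG\to\fg\otimes\C$ put $\xi_f=\om^{-1}(f)$. Then
\begin{equation}\label{bracket}
\om([\xi_f,\xi_g])=[f,g]-\ka(f,g)+\xi_fg-\xi_gf.
\end{equation}
For $X,Y,Z\in\fg_-$, the Jacobi identity of $\xi_X,\xi_Y,\xi_Z$ is the Bianchi identity
\begin{equation}\label{bianchi}
\partial\ka(X,Y,Z)=\sum_{\rm cyclic}\bigl(\ka(X,\ka(Y,Z))-\xi_X\ka(Y,Z)\bigr).
\end{equation}

The geometry is \emph{regular} if $\ka=\ka_1+\ka_2+\cdots$ has only positive homogeneities, and \emph{normal} if $\partial^*\ka=0$. Its \emph{harmonic curvature} $\ka_H$ is then the $\cH^2$--part of $\ka$. In homogeneity $r$, the right side of \eqref{bianchi} involves only the $\ka_s$ with $s<r$. Thus $\ka_1$ is harmonic. Since $\partial$ is injective on $\im\partial^*$, induction also shows that $\ka$ is a universal polynomial in $\ka_H$ and its iterated derivatives along the $\xi_X$.

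A \emph{$G_0$--structure} on $N$ is a distribution with symbol $\fg_-$ together with a reduction $\cG_0$ to $G_0$ of its bundle of graded frames. A regular geometry induces one, with $\cG_0=\cG/\exp\fp_+$.

\begin{thm}[Tanaka \cite{Ta79}, see {\cite[3.1.10--3.1.14]{CS}}]\label{tanaka}
Every $G_0$--structure is induced by a regular normal geometry.
\begin{enumerate}
\item If $\cH^1$ has no part of positive homogeneity, then $\fg$ is the Tanaka prolongation of $\fg_-\oplus\fg_0$, and regular normal geometries and $G_0$--structures form equivalent categories.
\item In general, two regular normal geometries inducing the same $G_0$--structure can be realized on one bundle, with $\om'=\om+\Phi\circ\om$ and $\Phi$ of positive homogeneity. The part $\Phi_1$ of homogeneity one is an equivariant function on $\cG_0$ with values in cocycles. Every equivariant function on $\cG_0$ with values in real harmonic cochains of homogeneity one occurs as $\Phi_1$.
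\end{enumerate}
\end{thm}

The last claim holds because adding such a function does not change $\ka_1$, so that normality is restored by corrections of homogeneity at least two.

\section{Bigradings and CR geometries with simple models}

\begin{defn}\label{model}
A \emph{simple model} is given by $(\fg,\Sigma_1)$ and a simple root $\beta\notin\Sigma_1$ such that the bigrading $\fg_{a,b}$ of $\fg\otimes\C$ defined by $\Sigma_1$ and $\Sigma_2=\{\beta\}$ satisfies
\begin{gather*}
\fg_0\otimes\C=\fg_{0,-1}\oplus\fg_{0,0}\oplus\fg_{0,1},\qquad \fg_{-1}\otimes\C=\fg_{-1,-1}\oplus\fg_{-1,0},\\
\fg_{-2}\otimes\C=\fg_{-2,-1}\neq0,\qquad \overline{\fg_{a,b}}=\fg_{a,a-b}.
\end{gather*}
The model is \emph{symplectic} if $\fg=\mathfrak{sp}(2n,\R)$ and $\Sigma_1=\{\al_1\}$.
\end{defn}

Every entry of \cite[Tables 1 and 2]{Gr20} is of this form. Let $I$ be the complex structure on $\fg_{-1}$ which equals $-i$ on $\fg_{-1,0}$. Let $\fk\subset\fg_0$ be the real part of $\fg_{0,-1}\oplus\fg_{0,1}$, that is, the set of $I$--antilinear elements of $\fg_0$. Let $G_{0,I}\subset G_0$ be the stabilizer of $I$, and put $H=G_{0,I}\ltimes\exp\fp_+$.

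We call the second degree of a vector or a cochain its \emph{level}, and write $|\nu|_2$ for the level of a root. Both $\partial$ and $\partial^*$ preserve levels. Since $\fg_1$ generates $\fp_+$,
\begin{equation}\label{range}
\fg_{a,b}\ne0\ \text{ and }\ a\ge2\quad\Longrightarrow\quad 1\le b\le a-1 .
\end{equation}

Let $(M,\cD,\cI)$ be a smooth, formally integrable CR geometry, and let $\cD^{01}$ be the $-i$--eigenbundle of $\cI$. Assume that the Levi kernel $\cK$ has constant rank. Then $\cK$ is involutive, and $\cD$ descends to each local leaf space $\pi:U\to N$. Freeman's map \cite{Fr} sends $K\in\cK_x$ to the antilinear part of the operator $X\mapsto[K,X]$ on $\cD/\cK$.

\begin{defn}
An \emph{adapted frame} at $x$ is a graded isomorphism from $\fg_-$ to the symbol of $\pi_*\cD$ at $\pi(x)$ which takes $I$ to $\cI$ and $\fk$ to the image of Freeman's map. The CR geometry is \emph{2--nondegenerate with second--order Levi--Tanaka algebra $(\fg_-,I,\fk)$} if Freeman's map is injective and smooth adapted frames exist near each point. We then say that it has the given simple model, and we write $\cB\to M$ for the principal bundle of adapted frames.
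\end{defn}

Let $\fm$ be the part of $\cH^1$ of homogeneity zero. A graded derivation of $\fg_-$ is the same as a $1$--cocycle of homogeneity zero. So the complexified algebra of graded derivations is $(\fg_0\otimes\C)\oplus\fm$. A derivation is determined by its restriction to $\fg_{-1}$, hence $\fm=\fm_{-1}\oplus\fm_0\oplus\fm_1$ by levels. The derivations of level zero are the $I$--linear ones. Finally, define
$$\delta:\fg_{-1,0}^*\otimes\fg_{0,-1}\to\wedge^2\fg_{-1,0}^*\otimes\fg_{-1,-1},\qquad \delta\Gamma(X,Y)=[X,\Gamma Y]-[Y,\Gamma X].$$

\begin{lem}\label{key}
The following holds for every simple model.
\begin{enumerate}
\item $\cH^1$ has a part of positive homogeneity only if the model is symplectic. Every nonzero $\fg_0$--submodule of $\fm$ has a nonzero part of level $-1$, and no nonzero element of $\fm_0$ commutes with $\fg_{0,-1}$.
\item $\delta$ is injective unless the model is symplectic or $\fg=\fg_{2(2)}$.
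\item Consider a component $(\al,\gamma)$ of $\cH^2$ of positive homogeneity. If $\gamma=\beta$, all its levels are nonnegative. If $\gamma\neq\beta$, its part of negative level is nonzero and lies in $\wedge^2\fg_{-1,0}^*\otimes(\fg_{-1,-1}\oplus\fg_{0,-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
We use twice that $\la_\al\ge k\geq2$, with $\al\in\Sigma_1$, forces the model to be symplectic. Indeed, in rank at least two, $\la_\al\ge2$ occurs only for $\al=\al_1$ in type $C_n$, where both $\la_\al$ and the coefficient of $\al_1$ in $\la$ equal $2$. So $\Sigma_1=\{\al_1\}$, and only the split real form admits this grading.

(1) The first claim follows from \eqref{hom}. The lowest weight vector $Z_\al\otimes v_{-s_\al\la}$ has level $-|\la|_2<0$, because $\al\ne\beta$. This gives the second claim. An element of $\fm_0$ killed by $\fg_{0,-1}$ generates a submodule without negative levels, by the Poincar\'e--Birkhoff--Witt theorem. So it is zero.

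(2) Apply Theorem \ref{kostant} to
$$\fs=\bigoplus_a\fg_{a,0}=\fg_{-1,0}\oplus\fg_{0,0}\oplus\fg_{1,0},\qquad \bV=\bigoplus_a\fg_{a,-1}.$$
The module $\bV$ is irreducible, since $\Sigma_2$ is a single root. Its lowest weight is a root $-\mu$, and $d=|\mu|_1\ge2$ because $\fg_{-2,-1}\neq0$. The map $\delta$ is the differential on $1$--cochains of homogeneity one, and there are no coboundaries among these because $\fg_{1,-1}=0$. So if $\ker\delta\ne0$, then some $\al\in\Sigma_1$ satisfies $|s_\al\mu|_1=0$, that is,
$$\langle\mu,\al^\vee\rangle=d\ge2.$$
If $d>2$, the root system is $G_2$. If $d=2$, then $\fg_{-3,-1}=0$, and so its conjugate $\fg_{-3,-2}$ vanishes too. By \eqref{range} we get $k=2$ and $\mu=\la$. Thus $\la_\al=k$, and the model is symplectic.

(3) Put $\nu=s_\al s_\gamma\la$. Let first $\gamma\neq\beta$. The roots $\al$ and $s_\al\gamma$ have level zero, so they belong to $\fg_{1,0}$ by \eqref{range}. The root $\nu$ has level $|\la|_2\ge1$, and positive homogeneity means $|\nu|_1\le1$. Hence $v_{-\nu}\in\fg_{c,-1}$ with $c=-1$ or $c=0$, and the lowest weight vector has level $-1$. The whole component lies in the complexification of $\wedge^2\fg_{-1}^*\otimes\fg_c$, whose part of negative level is $\wedge^2\fg_{-1,0}^*\otimes\fg_{c,-1}$.

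Let now $\gamma=\beta$. The root $s_\al\beta=\beta+m\al$ has level one, and positive homogeneity means $|\nu|_1\le m$. If $m\le2$, this gives $|\nu|_2\le1$. If $m=3$, we are in $G_2$ and $\nu=\beta$. In both cases the lowest weight vector has level $1-|\nu|_2\geq0$.
\end{proof}

\section{The parabolic geometry on the leaf space and its correspondence space}

Let $\Aut_0(\fg_-)$ be the group of graded automorphisms of $\fg_-$. The normalizer of $\fg_0$ in this group is $G_0$. For a symplectic model both groups are the conformal symplectic group. For the other models this follows from Lemma \ref{key}(1) and Theorem \ref{tanaka}(1), since the normalizer acts on the Tanaka prolongation.

\begin{prop}\label{under}
Let $(M,\cD,\cI)$ have a simple model. Then the structure group of $\cB$ is $G_{0,I}$. If $\pi:U\to N$ is a local leaf space with connected leaves, then the adapted frames over $U$ lie in a unique $G_0$--structure $\cG_0$ on $N$, and the map $\cB|_U\to\cG_0$ is a local diffeomorphism.
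\end{prop}

\begin{proof}
If an $I$--linear derivation normalizes $\fk$, then its $\fm_0$--part commutes with $\fg_{0,-1}$, and so vanishes by Lemma \ref{key}(1). Hence the structure group of $\cB$ has Lie algebra $\fg_0\cap\fg_{0,0}$. It normalizes this algebra and $\fk$, so it normalizes $\fg_0$, and therefore equals $G_{0,I}$.

Fix a leaf $F$. The frames $u\in\cB|_F$ all take values in the same symbol algebra, so the Maurer--Cartan form $\varphi=u^{-1}du$ is defined on $\cB|_F$. For a local section $u$ of $\cB$, a section $K$ of $\cK$ and $X\in\fg_{-1}$, the bracket $[K,uX]$ modulo $\cK$ is the derivative of $uX$ along the leaf, namely $u\varphi(u_*K)X$. Thus the antilinear part of $\varphi$ is Freeman's map, and it maps onto $\fk$. We can therefore write
$$\varphi=\varphi_{-1}+\varphi_0+\varphi_1+\psi,$$
where $\varphi_b$ has values in $\fg_{0,b}$ and $\psi$ has values in $\fm_0$. For complex tangent vectors $\eta,\zeta$, the $\fm_{-1}$--part of the Maurer--Cartan equation reads
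$$[\psi(\eta),\varphi_{-1}(\zeta)]=[\psi(\zeta),\varphi_{-1}(\eta)].$$
If $\varphi_{-1}(\eta)=0$, then $\psi(\eta)$ commutes with $\fg_{0,-1}$, and hence is zero. The kernel of $\varphi_{-1}$ and its conjugate, the kernel of $\varphi_1$, span the complexified tangent space. As $\psi$ is real, $\psi=0$.

So $\varphi$ maps each tangent space of $\cB|_F$ isomorphically onto $\fg_0$. Since $F$ is connected, $\cB|_F$ lies in a single $G_0$--orbit of frames. These orbits form $\cG_0$. It is smooth, because sections of $\cB$ over transversals to the leaves give local sections of it.
\end{proof}

By Theorem \ref{tanaka}, $\cG_0$ is induced by a regular normal geometry $(\cG\to N,\om)$, which is canonical unless the model is symplectic. After shrinking $U$, we regard it as an open subset of the \emph{correspondence space} $\cG/H=\cG_0/G_{0,I}$. Then $\om$ is a Cartan connection of type $(G,H)$ on $\cG|_U\to U$, and $\cG|_U/\exp\fp_+=\cB|_U$.

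For any regular normal geometry, the $H$--invariant subalgebra
$$\fq=\bigoplus_{b\ge0}\fg_{a,b}=\fg_{-1,0}\oplus\fg_{0,1}\oplus\fg_{0,0}\oplus(\fp_+\otimes\C)$$
defines the $(0,1)$--bundle of an almost CR structure $(\cD,\tilde\cI)$ on $\cG/H$. The flat geometry gives the homogeneous model $G/H$. The next theorem is \cite[Theorem 5.1]{Gr20}. We write $\ka^-$ for the part of $\ka$ of negative level.

\begin{thm}\label{harm}
For a regular normal geometry and an open set $U\subset\cG/H$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\tilde\cI$ is integrable on $U$;
\item[(b)] $\ka^-=0$ on $\cG|_U$;
\item[(c)] on $\cG|_U$, the harmonic curvature has values in the components $(\al,\beta)$.
\end{enumerate}
In this case the geometry is flat over $U$ unless the model is isomorphic to one in Table \ref{tab}, and then $\ka_H$ lies in the listed components. The parts of lowest level of these components determine $\ka_H$ by differentiation.
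\end{thm}

\begin{table}[ht]
\caption{Admissible components of the harmonic curvature. Simple roots are given by their indices.}\label{tab}
\begin{tabular}{|c|l|c|c|c|}
\hline
&$\fg$&$\Sigma_1$&$\beta$&components\\
\hline
1&$\mathfrak{sl}(4,\R)$, $\mathfrak{su}(p,4-p)$&$1,3$&$2$&$(1,2),(3,2)$\\
2&$\mathfrak{sl}(n+1,\R)$, $n>3$&$1,3$&$2$&$(1,2)$\\
3&$\mathfrak{so}(3,4)$&$1,3$&$2$&$(3,2)$\\
4&$\mathfrak{so}(p,q)$, $p+q>6$; $\mathfrak{so}^*(2n)$, $n>3$&$2$&$1$&$(2,1)$\\
5&$\mathfrak{sp}(2n,\R)$, $n>2$; $\mathfrak{sp}(p,p+1)$, $n=2p+1$&$n-1$&$n$&$(n-1,n)$\\
6&$\mathfrak{sp}(4,\R)$&$1$&$2$&$(1,2)$\\
7&$\fg_{2(2)}$&$1$&$2$&$(1,2)$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
By \eqref{bracket}, (a) says that $\ka(\fg_{-1,0},\fg_{-1,0})\subset\fq$. So (b) implies (a).

Suppose that (b) fails, and let $r$ be the lowest homogeneity in which $\ka^-$ is not identically zero on $\cG|_U$. The $\ka_s$ with $s<r$ have only nonnegative levels, and so does $\fg_-^*$. Hence the right side of \eqref{bianchi} has no negative level in homogeneity $r$. Thus $\partial\ka^-_r=0$, and $\ka^-_r$ is a nonzero part of $\ka_H$. By Lemma \ref{key}(3), both (a) and (c) fail.

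Assume (b). We have $\xi_A\ka_H=-A\cdot\ka_H$ for $A\in\fg_0$. So the $\fg_0$--module generated by any value of $\ka_H$ has no negative level, and Lemma \ref{key}(3) gives (c). The same formula proves the last claim of the theorem, because a vector in an irreducible $\fg_0$--module is determined by the lowest level parts of its images under the enveloping algebra.

It remains to list the components $(\al,\beta)$ of positive homogeneity. By \eqref{hom}, we must solve
$$k\le\la_\al+m(1+\la_\beta),\qquad m=-\langle\beta,\al^\vee\rangle\in\{1,2,3\}.$$
Note that if $k=2$, then $\beta$ has coefficient one in $\la$, by \eqref{range}.

The case $m=3$ is row 7. If $m=2$, then $\beta$ is the long end of a double bond. For $k=2$ this gives type $C_n$ and rows 5 and 6. For $k>2$ the rank exceeds two and $\la_\al+\la_\beta>0$, which gives row 3.

Let $m=1$ and $k>2$. Then $\la_\al+\la_\beta\ge2$, which forces type $C_n$ with $\{\al,\beta\}=\{\al_1,\al_2\}$ and $\Sigma_1=\{\al,\al_n\}$. But then the root $\la-2\al_1$ belongs to $\fg_{1,2}$ or $\fg_{3,0}$, and both are zero.

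Let $m=1$ and $k=2$. Then $\la_\al+\la_\beta>0$, which leaves row 4 and type $A_n$. In type $A_n$, the root $\beta$ lies between the two roots of $\Sigma_1$, since $\fg_{2,0}=0$. So up to symmetry $\Sigma_1=\{\al_1,\al_i\}$ and $\beta=\al_2$. The irreducible summand of $\fg_{-1}\otimes\C$ belonging to $\al_1$ has dimension $i-1$, and its part of level zero is a line. If conjugation preserves this summand, then it swaps its two levels, so $i=3$ and $\fg$ is split. Otherwise $\fg=\mathfrak{su}(p,q)$ and $i=n$, and conjugation swaps the components $(\al_1,\al_2)$ and $(\al_n,\al_{n-1})$. For $n>3$ the second one is excluded by (c), and so is the first one, because $\ka_H$ is real. This gives rows 1 and 2. In rows 3--7 we have listed all real forms which admit the grading $\Sigma_1$.
\end{proof}

Up to low--dimensional isomorphisms, Table \ref{tab} is \cite[Table 3]{Gr20}, where the unique component for $\fg_{2(2)}$ is labelled $(2,1)$.

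\section{Fundamental invariants outside the symplectic case}

We first compare $\cI$ with $\tilde\cI$. The following proposition also covers the symplectic models, for any choice of $\om$. For $A\in\fg_0\otimes\C$, the field $\xi_A$ is a fundamental field, so it descends to $\cB$.

\begin{prop}\label{compare}
There is a unique $G_{0,I}$--equivariant function $\Gamma:\cB|_U\to\fg_{-1,0}^*\otimes\fg_{0,-1}$ such that $\cD^{01}$ is spanned by the projections of the fields
$$\xi_{X+\Gamma X}\quad(X\in\fg_{-1,0})\qquad\text{and}\qquad\xi_L\quad(L\in\fg_{0,1}).$$
It vanishes if and only if $\cI=\tilde\cI$, and it satisfies
\begin{equation}\label{gamma}
\delta\Gamma=0,\qquad \xi_L\Gamma=0\quad\text{for all }L\in\fg_{0,1}.
\end{equation}
\end{prop}

\begin{proof}
By construction, $\cI$ and $\tilde\cI$ agree on $\cD/\cK$. The bracket with a $(0,1)$--section $K$ of $\cK\otimes\C$ preserves $\cD^{01}$. So the image of $K$ under Freeman's map kills $\fg_{-1,0}$, and hence lies in $\fg_{0,1}$. By dimension, $\cI$ and $\tilde\cI$ agree on $\cK$ as well. Thus $\cD^{01}$ is a graph as described, for a unique function $\Gamma$ on $\cG|_U$. It is $G_{0,I}$--equivariant, and it descends to $\cB|_U$ because $[\fp_+,\fg_{-1,0}]\subset\fq\cap(\fp\otimes\C)$. In these terms, $\cI-\tilde\cI$ maps $X$ to $-2i\Gamma X$.

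Now apply \eqref{bracket} and the integrability of $\cI$. Modulo $\fg_{0,0}$, the bracket of $\xi_L$ and $\xi_{X+\Gamma X}$ corresponds to $(\xi_L\Gamma)X\in\fg_{0,-1}$. This gives the second equation. The bracket of $\xi_{X+\Gamma X}$ and $\xi_{Y+\Gamma Y}$ has no $\fg_{-1,-1}$--part, so $\delta\Gamma(X,Y)$ equals the $\fg_{-1,-1}$--part of $\ka(X,Y)$. Since $\ka_1$ is harmonic, Lemma \ref{key}(3) turns this into
$$\delta\Gamma=\ka_1^-\in\cH^2\cap\bigl(\wedge^2\fg_{-1,0}^*\otimes\fg_{-1,-1}\bigr).$$
Extend $\Gamma$ by zero to a $1$--cochain on $\fg_-\otimes\C$. Then $\delta\Gamma$ is the orthogonal projection of $\partial\Gamma$ to $\wedge^2\fg_{-1,0}^*\otimes\fg_{-1,-1}$. Harmonic cochains are orthogonal to coboundaries, so $\|\delta\Gamma\|^2=\langle\partial\Gamma,\ka_1^-\rangle=0$.
\end{proof}

The tensor called $G$ in \cite{Gr20} is $\bar\Gamma$. We take as the definition of genericity the two conditions tested in the proof of \cite[Theorem 6.1]{Gr20}.

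\begin{defn}\label{generic}
The algebra $(\fg_-,I,\fk)$ is \emph{generic} if
\begin{enumerate}
\item[(G1)] having symbol $\fg_-$ is an open condition on jets of distributions, and
\item[(G2)] the orbit of $\fk$ under the stabilizer of $I$ in $\Aut_0(\fg_-)$ is open in the Grassmannian of complex subspaces of the space of antilinear derivations.
\end{enumerate}
\end{defn}

\begin{thm}\label{main}
Let $(M,\cD,\cI)$ be a 2--nondegenerate CR geometry with a simple model which is not symplectic. Then the parabolic geometries on the local leaf spaces induce a canonical Cartan connection $\om$ of type $(G,H)$ over $M$.

If $\fg\ne\fg_{2(2)}$, then:
\begin{enumerate}
\item $\cI=\tilde\cI$.
\item The Cartan connection $\om$ solves the equivalence problem.
\item The fundamental invariants are the components of $\ka_H$ in Table \ref{tab}. Nonflat geometries exist exactly for the models in that table.
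\item The algebra $(\fg_-,I,\fk)$ is not generic, except when $\fg$ is $\mathfrak{sp}(6,\R)$ or $\mathfrak{sp}(1,2)$ and $\Sigma_1=\{\al_2\}$.
\end{enumerate}

If $\fg=\fg_{2(2)}$, then:
\begin{enumerate}
\item[(5)] The difference $\cI-\tilde\cI$ is determined by the section $\bar\Gamma$ of the complex line bundle $\cB\times_{G_{0,I}}(\fg_{-1,-1}^*\otimes\fg_{0,1})$, which is antiholomorphic along the leaves of $\cK$.
\item[(6)] The pair $(\om,\Gamma)$ solves the equivalence problem. The only fundamental invariants are $\Gamma$ and the harmonic curvature of the $(2,3,5)$ distribution on the leaf space, and neither determines the other.
\item[(7)] The algebra $(\fg_-,I,\fk)$ is generic. It is that of seven--dimensional submanifolds of $\C^5$ with Levi kernel of real dimension two.
\end{enumerate}
\end{thm}

\begin{proof}
The $G_0$--structures of Proposition \ref{under} are canonical. By Lemma \ref{key}(1) and Theorem \ref{tanaka}(1), their local isomorphisms lift uniquely to the parabolic geometries. So the geometries $(\cG|_U,\om)$ glue over $M$, and CR equivalences lift to isomorphisms of the result. Conversely, an isomorphism of these Cartan geometries preserves $\cD$ and $\tilde\cI$. Hence it induces a CR equivalence exactly when it preserves $\Gamma$. The invariants of an absolute parallelism together with a function are the iterated derivatives of the structure function and of that function. As $\ka_H$ determines $\ka$, all invariants arise by differentiation from $\ka_H$ and $\Gamma$.

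If $\fg\ne\fg_{2(2)}$, then $\Gamma=0$ by \eqref{gamma} and Lemma \ref{key}(2). This proves (1) and (2). In particular $\tilde\cI$ is integrable, so Theorem \ref{harm} gives (3), apart from the existence of nonflat geometries. These are constructed in Proposition \ref{examples}.

If $\fg=\fg_{2(2)}$, then $\fg_{-1,0}$ and $\fg_{0,1}$ are lines, and (5) is the conjugate of the second equation in \eqref{gamma}. The bracket that produced this equation is the only one to be checked for integrability. So every $(2,3,5)$ distribution, together with any local section $\Gamma$ holomorphic along the fibres of $\cG/H$, defines a CR geometry with this model. This completes (6). We have $\dim\fg_-=5$ and $\dim\fg_{-1}=\dim\fk=2$, which gives the dimensions in (7). The claims about genericity in (4) and (7) are the next proposition.
\end{proof}

\begin{prop}\label{gen}
A simple model is generic if and only if it is symplectic, or $\fg=\fg_{2(2)}$, or it is of type $C_3$ with $\Sigma_1=\{\al_2\}$.
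\end{prop}

\begin{proof}
The Grassmannian in (G2) has complex dimension $\dim\Hom(\fg_{0,-1},\fm_{-1})$. By Lemma \ref{key}(1), $\fm_0$ embeds into this space, and the orbit has real dimension $\dim_\C\fm_0$. So the orbit has at most half the dimension of the Grassmannian. Hence (G2) holds if and only if $\fm_{-1}=0$, that is, $\fm=0$. By \eqref{hom}, this is true in the three listed cases.

The Levi bracket $\wedge^2\fg_{-1}\to\fg_-/\fg_{-1}$ of a distribution at a point can be perturbed arbitrarily, so (G1) forces it to have maximal rank. If $k>2$, it must be injective. Since $\fg_{-1,0}$ is abelian, this gives $\dim\fg_{-1}=2$. As $\fg_0$ acts faithfully on $\fg_{-1}$, the rank of $\fg$ is two, and so $\fg=\fg_{2(2)}$. Here (G1) holds, as it does for contact distributions.

Let $k=2$ and $\fm=0$, and let the model not be symplectic. Then $\la_\al=0$ for all $\al\in\Sigma_1$, by \eqref{hom}. Condition (G1) says that the bracket has an open orbit under $GL(\fg_{-1})\times GL(\fg_{-2})$ in $\wedge^2\fg_{-1}^*\otimes\fg_{-2}$. This is the space of $2$--cocycles of homogeneity zero, and the coboundaries form the tangent space of the orbit. So (G1) holds if and only if $\cH^2$ has no component of homogeneity zero.

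Two distinct roots of $\Sigma_1$ would label such a component. So we need $\Sigma_1=\{\al\}$, where $\al$ has coefficient two in $\la$. By \eqref{hom}, the condition is then that every neighbour $\gamma$ of $\al$ has $\la_\gamma>0$ or $m>1$. This happens only for $\al_2$ in $C_3$ and for $\al_n$ in $B_n$, $n\ge3$. In the latter case $\beta=\al_1$, and the root $\la-\al_1-\al_2$ would belong to $\fg_{2,0}=0$.
\end{proof}

\begin{rem}
The introduction of \cite{Gr20} describes genericity informally as automatic local constancy of the second--order Levi--Tanaka algebra. We do not classify the models with this weaker property, but the two exceptions in (4) have it, so they are counterexamples in either reading.

Indeed, take a 2--nondegenerate CR geometry of dimension nine, with $\cD$ of rank six and $\cK$ of rank two, which has one of these two algebras at a point. By (G1), the symbol is $\fg_-$ nearby. The complex structures $J$ at nearby points are derivations, so they lie in $\fg_0$. Each is conjugate to $I+A$ with $A$ small and $I$--linear, and $J^2=-1$ forces $A=0$. Finally, the image of Freeman's map consists of antilinear derivations, so it equals $\fk$ by dimension.
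\end{rem}

We close the section with examples. The first construction below is the deformation used by Kruglikov and The \cite[Section 4]{KT}. The second adapts the twistor description of abelian instantons \cite{AHS}.

\begin{prop}\label{examples}
Every model in rows 1--5 of Table \ref{tab} is the model of a nonflat CR geometry.
\end{prop}

\begin{proof}
Let $\phi_0$ be the lowest weight vector of a listed component.

In rows 2 and 3, $\fg$ is split and we can take $\phi_0$ real. It has values in $\fg_-$, and it vanishes when one argument lies in its image. Since $\partial\phi_0=0$, the bracket $[\,,]-\phi_0$ on $\fg_-$ satisfies the Jacobi identity. The Maurer--Cartan form of a corresponding Lie group $N$ extends to a regular normal Cartan connection on $N\times P$, with curvature $\phi_0$ along $N\times\{1\}$. Now apply Theorem \ref{harm}.

In rows 1, 4 and 5 we have $k=2$ and $\fg_{-1}\otimes\C=\C^2\otimes E$. The algebra $\fa=\fk+[\fk,\fk]$ is a real form of $\mathfrak{sl}(2,\C)$, which acts on the factor $\C^2$ and trivially on $\fg_{-2}$. The bracket is given by a map $S^2E\to\fg_{-2}\otimes\C$, which is a nondegenerate quadratic form or an isomorphism. So its orbit under the centralizer $C$ of $\fa$ in $GL(\fg_{-1})\times GL(\fg_{-2})$ is open among the $\fa$--invariant brackets.

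We claim that $\phi_0(X,Y)=a_0(X)Y-a_0(Y)X$ for some $a_0$ in the complexification of $\fg_{-1}^*\otimes\operatorname{Lie}(C)$. In row 5 this is clear, as $\phi_0\in\fg_{-1}^*\otimes\mathfrak{gl}(\fg_{-2})\otimes\C$. In rows 1 and 4 we have $\phi_0=(h^0\otimes e^*)\wedge(h^1\otimes e^*)\otimes(h_1\otimes f)$, for a basis $h_0,h_1$ of $\C^2$ and some $e^*\in E^*$, $f\in E$. Here $a_0=(h^0\otimes e^*)\otimes(\mathrm{id}\otimes e^*\otimes f)$ works. Taking real or imaginary parts, we get a real $a$ whose alternation $\phi$ is harmonic and nonzero.

Define a $\fg_{-2}$--valued $2$--form on the vector space $\fg_{-1}$ by $F_x=[\,,]-a(x)\cdot[\,,]$. Then $dF=-\partial\phi=0$, so $F=-dA$ for some $A$. Since the orbit is open, near $x=0$ there is $u(x)\in C$ with $u(x)\cdot F_x=[\,,]$, $u(0)=1$ and $du_0=a$. On a neighbourhood $N$ of the origin in $\fg_{-1}\times\fg_{-2}$, the coframe $\theta=u(x)(dx,dt+A)$ satisfies
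$$d\theta+\tfrac12[\theta,\theta]=du\,u^{-1}\wedge\theta ,$$
and the right side equals $\phi$ at the origin.

Let $\mathcal J$ be the orbit of $I$ under the connected group of $\fa$. It is a complex curve, embedded by the $-i$--eigenspaces. On $N\times\mathcal J$, let $\cD^{01}$ be spanned by the $(0,1)$--vectors of $\mathcal J$ and by the lifts to $\ker(dt+A)$ of the $(0,1)$--vectors of $J\in\mathcal J$. This bundle is involutive, because $F$ is of type $(1,1)$ for every $J$. As $u$ commutes with $\fa$, this CR geometry has the given model, and $\theta$ is a section of its $G_0$--structure. The normal Cartan connection differs from $\theta$ by terms of positive homogeneity. So at the origin, $\ka_1$ differs from $\phi$ by a coboundary, and it is not zero.
\end{proof}

\section{Fundamental invariants in the symplectic case}

Let $\fg=\mathfrak{sp}(2n,\R)$ and $\Sigma_1=\{\al_1\}$, so that $\beta=\al_n$. These models are generic by Proposition \ref{gen}. They describe hypersurfaces in $\C^{n(n+1)/2}$ with Levi kernel of real dimension $n(n-1)$. The leaf space is a contact manifold, and $\om$ is a contact projective structure on it which we have to choose. Any choice will do.

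By Theorem \ref{kostant}, $\cH^1$ is the irreducible module
$$\bS=\{\sigma\in\fg_{-1}^*\otimes\mathfrak{sp}(\fg_{-1})\otimes\C:\ \sigma(X)Y=\sigma(Y)X\}$$
of weighted cubic forms on $\fg_{-1}$. It splits by levels as $\bS_{-1}\oplus\bS_0\oplus\bS_1\oplus\bS_2$, and $\overline{\bS_j}=\bS_{1-j}$. Put $V=\fg_{-1,0}$. Up to one--dimensional factors,
$$\bS_{-1}=\ker\delta=S^3V^*,\qquad \bS_0=V\otimes S^2V^*,\qquad \fg_{0,-1}^*=S^2V .$$
The space $\fg_{0,-1}^*\otimes\bS_{-1}=S^2V\otimes S^3V^*$ is the direct sum of its trace--free part, which is its highest weight component, and its trace part. The map $s\mapsto(K\mapsto K\cdot s)$ is a nonzero multiple of the symmetrized product with the identity. So it identifies $\bS_0$ with the trace part.

By \eqref{gamma}, $\Gamma$ has values in $\bS_{-1}$. Hence there is a unique function $\tau_0:\cB|_U\to\bS_0$ such that the first of the tensors
\begin{equation}\label{inv}
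R_1(K)=\xi_K\Gamma+K\cdot\tau_0,\qquad R_2(K)=\xi_K\tau_0+K\cdot\bar\tau_0\qquad(K\in\fg_{0,-1})
\end{equation}
is trace--free. Up to conventions, these are the two tensors of \cite[Theorem 7.1]{Gr20}, where $\tau_0$ and $\bar\tau_0$ appear as $\om^{-1,-1}_{0,-1}$ and $\om^{-1,0}_{0,1}$. As in the proof given there, we show that they are fundamental in the sense of being a complete obstruction to flatness.

\begin{thm}\label{symp}
The tensors $R_1$ and $R_2$ do not depend on the choice of $\om$, so they are CR invariants. They both vanish if and only if, locally, $\cI=\tilde\cI$ for some choice of $\om$. For $n>2$, this happens if and only if the CR geometry is locally equivalent to $G/H$.
\end{thm}

\begin{proof}
For a $G_{0,I}$--equivariant function $f:\cB|_U\to\bS$ and $A\in\fg_0\otimes\C$, put $D_Af=\xi_Af+A\cdot f$. This vanishes for $A\in\fg_{0,0}$. It vanishes for all $A$ exactly when $f$ comes from a $G_0$--equivariant function on $\cG_0$. Consider the real function
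$$\tau=\Gamma+\tau_0+\bar\tau_0+\bar\Gamma .$$
We claim that
\begin{equation}\label{Dtau}
D_K\tau=R_1(K)+R_2(K)\qquad\text{for }K\in\fg_{0,-1}.
\end{equation}
In levels $-1$ and $0$, this is \eqref{inv}. The parts of $D_K\tau$ of levels $2$ and $1$ are conjugate to $\xi_L\Gamma$ and $\xi_L\tau_0+L\cdot\Gamma$, where $L=\bar K$. The first is zero by \eqref{gamma}. For the second, take arbitrary $K\in\fg_{0,-1}$ and $L\in\fg_{0,1}$. From $\xi_L\Gamma=0$, the equivariance of $\Gamma$ and $K\cdot\Gamma=0$, we get
$$\xi_L\xi_K\Gamma=\xi_{[L,K]}\Gamma=-[L,K]\cdot\Gamma=K\cdot L\cdot\Gamma .$$
Therefore
$$\xi_LR_1(K)=K\cdot(\xi_L\tau_0+L\cdot\Gamma).$$
As a function of $K$, the left side is trace--free and the right side is pure trace. So both vanish, and \eqref{Dtau} follows.

Now replace $\om$ by $\om'=\om+\Phi\circ\om$ as in Theorem \ref{tanaka}(2). Write $\Phi_1=\sigma+\partial Z$, with $\sigma$ real and harmonic and with $Z$ valued in $\fg_1$. Since $\partial Z$ has no part of level $-1$, evaluating $\om'$ on $\xi_{X+\Gamma X}$ gives $\Gamma'=\Gamma+\sigma_{-1}$. The function $\sigma$ lives on $\cG_0$, so $D\sigma=0$. In level $-1$ this says $\xi_K\sigma_{-1}+K\cdot\sigma_0=0$. Hence $\tau_0'=\tau_0+\sigma_0$ and $\tau'=\tau+\sigma$. By \eqref{Dtau}, $R_1$ and $R_2$ are unchanged.

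If $\Gamma=0$ for some $\om$, then $R_1=R_2=0$. This applies in particular to $G/H$. Conversely, let $R_1=R_2=0$. Then $D\tau=0$, by \eqref{Dtau} and its conjugate. So Theorem \ref{tanaka}(2) allows the choice $\sigma=-\tau$, which gives $\Gamma'=0$. The almost CR structure induced by $\om'$ is then $\cI$, and so it is integrable. For $n>2$, the root $\al_1$ is not adjacent to $\beta=\al_n$, so there is no component $(\al,\beta)$. By Theorem \ref{harm}, $\om'$ is flat.
\end{proof}

\appendix

\section{Hypersurfaces of dimension five}

For $n=2$, the space $V$ is a line and $R_1$ vanishes identically. By Theorem \ref{symp}, $R_2=0$ if and only if the CR geometry is locally the correspondence space of a three--dimensional contact projective structure. By row 6 of Table \ref{tab}, every such structure occurs, and the CR geometry is flat if its harmonic curvature vanishes. This accounts for the two invariants known in this dimension \cite{MP}. The relation to contact projective geometry was noted in \cite{Gr19} and, for para--CR structures, was studied by Merker and Nurowski \cite{MN}.

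\end{document}
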